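# Periodic barcodes in every homological degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner and Heiss constructed a lattice-invariant, stable barcode for the connected components of a periodic filtration, and asked for an extension to higher homology. We construct one for every homological degree, dimension and coefficient field. It counts homology classes in large Euclidean balls, and in degree 0 it equals their barcode. We prove stability with explicit constants. These have optimal order in degree 0, where they improve the known constant, and in all degrees when $d\le3$. In general our bound is polynomial with an exponent exponential in $d$, and we show that this is unavoidable.

## 1. Introduction

### Setting

Fix a field $\mathbb F$ and a lattice $\Lambda=U\mathbb Z^d$ of full rank in $\mathbb R^d$. Put $\gamma=\|U^{-1}\|_{\rm op}$, and let $\nu_j$ be the volume of the unit $j$-ball.

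A *periodic complex* is a CW complex $K$ on which $\Lambda$ acts by freely permuting the cells, with finitely many orbits. This includes the complexes in $\mathbb R^d$ of [EH], as well as Čech and Rips complexes of periodic sets up to a fixed radius. A *filter* is a $\Lambda$-invariant real function $F$ on the cells whose sublevel sets $K_t$ are subcomplexes. We write $\|F-G\|_1$ for the sum of $|F-G|$ over the orbits of cells.

Choose a representative $\sigma$ in each orbit, and call $u\in\Lambda$ the *position* of $\sigma+u$. A chain lies *within radius $R$* if the positions of its cells have norm at most $R$. For a complex in $\mathbb R^d$, positions differ from actual locations by a bounded amount.

For a given degree $k$, we use two size parameters.

- The integer $n\ge1$ bounds the number of orbits of $k$-cells.
- The integer $D\ge1$ is such that, for every $(k+1)$-cell $\sigma$, the positions of any two cells of the chain $\partial\sigma$ differ by some $Uv$ with $\|v\|_\infty\le D$.

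For $k=0$, with vertex representatives in the unit cell, these are the parameters $n$ and $D$ of [EH]. We write $m$ for the number of edge orbits.

A *barcode* is a finitely supported real function $\beta$ on $\{(b,c):-\infty<b<c\le\infty\}$. It is determined by its rank function
$$\operatorname{rk}\beta(s,t)=\sum_{b\le s,\ c>t}\beta(b,c)\qquad(s\le t).$$
Write $\mathbf 1_{b,c}$ for a single bar, with $\mathbf 1_{b,b}=0$.

The alternating Wasserstein distance of [EH] is $W_1^\pm(\xi,\eta)=W_1(\xi^++\eta^-,\xi^-+\eta^+)$, where $W_1$ is the usual 1-Wasserstein distance of diagrams with $\ell_1$ ground metric. It is a subadditive, homogeneous function of $\xi-\eta$. With the convention $\infty-\infty=0$, it satisfies $W_1^\pm(\mathbf 1_{b,c},\mathbf 1_{b',c'})\le|b-b'|+|c-c'|$.

### Previous results

Let $\Gamma$ be a component of $K_t/\Lambda$ whose lifts have stabilizer $\Lambda_\Gamma$ of rank $p$. Edelsbrunner and Heiss [EH] assign to it the *shadow monomial*
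$$\frac{\operatorname{vol}_p\Lambda_\Gamma}{\operatorname{vol}\Lambda}\,\nu_{d-p}R^{d-p}.$$
From these monomials they build one degree-0 barcode for each exponent $j=d-p$. They prove invariance under change of lattice (Corollary 5.4). They also prove $\ell_1$-stability (Theorem 5.6), with Lipschitz constant
$$2(d+1)\,(d^{2.5}Dm\gamma)^d \tag{1}$$
for the sum of the distances over $j$. The proof uses the normalization $\gamma\ge1$.

The extension to higher degrees is posed as a problem in [EH, §7]. Onus and Robins [OR] and Onus and Skraba [OS1, OS2] study which cycles of a finite quotient lift to $K$. The paper [OS2] classifies these in all degrees, and notes that the methods of [EH] do not extend straightforwardly. I know of no earlier extension of the barcode of [EH], with its invariance and stability, to all degrees.

One obstacle is that stabilizers no longer determine growth. The module $\mathbb F[x^{\pm1},y^{\pm1}]/(1+x+y)$ occurs as $H_1$ of a $\mathbb Z^2$-periodic complex. No nonzero translation fixes its generator, yet the span of the translates within radius $R$ has dimension only $O(R)$.

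### New results

Say that a class $\alpha\in H_k(K_t;\mathbb F)$ has *order at most $j$* if its translates by the vectors $u\in\Lambda$ with $|u|\le R$ span a space of dimension $O(R^j)$.

**Theorem 1 (construction and invariance).** For every filter $F$, every $k\ge0$ and every $0\le j\le d$, there is a unique barcode $\beta_{k,j}(F)$ with the following property. For all $s\le t$, consider the classes in $H_k(K_t)$ that have order at most $j$ and are represented by a cycle of $K_s$ within radius $R$. They form a vector space of dimension
$$\operatorname{rk}\beta_{k,j}(F)(s,t)\cdot\nu_jR^j+o(R^j). \tag{2}$$
Moreover:

(a) $\beta_{k,j}(F)$ is invariant under isometries, changes of basis and representatives, and passage to finite-index sublattices.

(b) $\beta_{0,j}(F)$ is the barcode of [EH] with exponent $j$.

(c) $\operatorname{vol}\Lambda\cdot\beta_{k,d}(F)$ has nonnegative integer multiplicities.

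Put $\kappa(p)=p$ for $p\le3$, and $\kappa(p)=3\cdot2^{p-3}$ for $p\ge3$.

**Theorem 2 (stability).** Let $F,G$ be filters on $K$ and let $p=d-j$. Then
$$W_1^\pm\big(\beta_{k,j}(F),\beta_{k,j}(G)\big)\le L\,\|F-G\|_1,$$
where
$$L=\begin{cases}1/\operatorname{vol}\Lambda & \text{if } p=0,\\ 2\gamma^j\big(\sqrt d\,D\min(n,m)\big)^p & \text{if } p\ge1,\ k=0,\\ 2(d\gamma)^j(3dDn)^{\kappa(p)} & \text{if } p\ge1,\ k\ge1.\end{cases}$$

In degree 0, the sum of these constants over $j$ is at most
$$2(d+1)\max\big(\gamma,\sqrt d\,D\min(n,m)\big)^d.$$
For $\gamma\ge1$ this is smaller than (1) by a factor of at least $d^{2d}\max(1,m/n)^d$. On dense graphs, for example, order $n^{2d}$ becomes order $n^d$.

**Theorem 3 (lower bounds).** Let $\Lambda=\mathbb Z^d$, with its standard basis.

(a) For all $k\ge0$, $1\le p\le d$, $n\ge2p$ and $D\ge1$, some periodic complex with these parameters requires $L\ge\frac12(D\lfloor n/(2p)\rfloor)^p$ for $j=d-p$.

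(b) Let $\mathbb F=\mathbb Q$ and $k\ge1$. There is an absolute constant $c>0$ such that, for all large $d$ and all large $D$, some periodic complex with $n\le2^d+1$ requires $L\ge D^{2^{cd}}/d-D$ for $j=0$.

So the order in $n$ and $D$ in Theorem 2 is optimal whenever $k=0$ or $p\le3$. This covers all cases with $d\le3$. For $k\ge1$, the function $\kappa$ cannot be replaced by a subexponential one.

The last result makes precise a suggestion in [EH, §7]. Suppose $K$ is a subcomplex of a periodic decomposition $X$ of $\mathbb R^d$ into convex polytopes, such as a Delaunay or cubical complex. The *dual graph* at time $t$ has as vertices the $d$-cells of $X$ outside $K_t$, and as edges the $(d-1)$-cells outside $K_t$. A *tunnel* is a component $\Gamma$ of its quotient with $\Lambda_\Gamma=\mathbb Zu_\Gamma$ of rank one.

**Theorem 4 (tunnels).** In this situation, with $d\ge3$, we have $\beta_{d-1,j}=0$ for $j<d$ and $\beta_{d-2,j}=0$ for $j<d-1$. Furthermore,
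$$\operatorname{rk}\beta_{d-2,d-1}(t,t)=\sum_{\text{tunnels }\Gamma}\frac{|u_\Gamma|}{\operatorname{vol}\Lambda}.$$

For such complexes in $\mathbb R^3$, the theory therefore adds three barcodes to those of [EH]: $\beta_{1,3}$ for loops, $\beta_{1,2}$ for tunnels and $\beta_{2,3}$ for voids.

We make no claim about running time. The examples in Theorem 3 with $k\ge1$ are not claimed to embed in $\mathbb R^d$.

**Sources of the methods.** Our density is a Euclidean version of the arithmetic degree of Hartshorne and Bayer–Mumford [BM]. Barcodes are obtained by Möbius inversion, as in [Pa]. The interpolation between filters follows [CEM, ST, EH]. Section 4 eliminates one variable at a time, in the tradition of Hermann [He]. Doubly exponential bounds for a single module are known (see [BM, CFN]), but we need a bound for a whole filtration that is independent of its length.

## 2. The Euclidean density of a module

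Let $A=\mathbb F[\Lambda]$ be the Laurent polynomial ring with monomials $x^u$, $u\in\Lambda$. All modules below are finitely generated. The chain groups of a periodic complex are free $A$-modules, with the orbit representatives as bases.

For $Y\subset\mathbb R^d$, let $A[Y]$ be the span of the $x^u$ with $u\in Y\cap\Lambda$. Let $B_R$ be the ball of radius $R$ about 0. A *frame* of a module $M$ is a finite-dimensional subspace $V$ that generates $M$. For an integer $j\ge0$, say that $M$ has *order at most $j$* if $\dim A[B_R]V=O(R^j)$.

**Lemma 5.** This condition is independent of $V$, and the following hold.

(i) If $M$ has order at most $j$, then $e_j(M)=\lim_{R\to\infty}\dim(A[B_R]V)/(\nu_jR^j)$ exists and is independent of $V$.

(ii) Suppose $M$ has order at most $j$ and is a quotient of a submodule $Z$ of a module $C$. If $V$ is a frame of $C$, then the image of $Z\cap A[B_R]V$ in $M$ has dimension $e_j(M)\nu_jR^j+o(R^j)$.

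(iii) In a short exact sequence, the middle term has order at most $j$ if and only if both outer terms do. In that case $e_j$ is additive.

*Proof.* Given $\varepsilon>0$, choose a polytope $P$ with vertices in $\mathbb Q\Lambda$ such that $P\subset B_1\subset(1+\varepsilon)P$. By Gordan's lemma, the graded algebra
$$\mathcal R=\bigoplus_{\ell\ge0}A[\ell P]z^\ell$$
is finitely generated, and hence Noetherian.

Call an increasing exhaustive filtration $(M_\ell)$ of $M$ *good* if $\bigoplus M_\ell z^\ell$ is a finitely generated $\mathcal R$-module. A frame $V$ gives the good filtration $A[\ell P]V$. Good filtrations induce good filtrations on submodules and quotients. Any two good filtrations of $M$ satisfy $M_\ell\subset M'_{\ell+c}$ for some constant $c$, as one checks on homogeneous generators.

By the Hilbert–Serre theorem, $\dim M_\ell$ is eventually a quasi-polynomial. If it is $O(\ell^j)$, then $\dim M_\ell/\ell^j$ converges along each residue class. These limits agree because $\dim M_\ell$ is nondecreasing. By the previous paragraph, the growth condition and the limit $\lambda(M,P)$ do not depend on the good filtration. Using induced filtrations, we see that they satisfy (iii).

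Now let $h(R)$ be the dimension considered in (ii). Part (i) is the case $Z=C=M$. Let $M_\ell$ be the image of $Z\cap A[\ell P]V$, which is a good filtration. Then
$$\dim M_{\lfloor R\rfloor}\le h(R)\le\dim M_{\lceil(1+\varepsilon)R\rceil}.$$
So the growth conditions for balls and for $P$ agree, and when they hold,
$$\lambda(M,P)\le\liminf\frac{h(R)}{R^j}\le\limsup\frac{h(R)}{R^j}\le(1+\varepsilon)^j\lambda(M,P).$$
Letting $\varepsilon\to0$ shows that $h(R)/R^j$ converges to $\lim_{\varepsilon\to0}\lambda(M,P)$. This limit depends only on $M$ and is additive. ∎

By (iii), the elements $\alpha\in M$ for which $A\alpha$ has order at most $j$ form the largest submodule $T_jM$ of order at most $j$. Define
$$\rho_j(M)=e_j(T_jM).$$
For $M'\subset M$ we have $T_jM'=M'\cap T_jM$, so $\rho_j(M')\le\rho_j(M)$. Also $\rho_j$ is additive on direct sums. If $M$ is torsion-free and $j<d$, then $T_jM=0$.

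We record two computations. First, $e_d(A)=1/\operatorname{vol}\Lambda$. Additivity gives $e_d(A/(f))=0$ for $f\ne0$, so $e_d$ vanishes on torsion modules. Hence
$$\rho_d(M)=\operatorname{rank}_A(M)/\operatorname{vol}\Lambda. \tag{3}$$

Second, let $\Lambda_0\subset\Lambda$ be a sublattice of rank $p$. Then
$$\rho_j(\mathbb F[\Lambda/\Lambda_0])=\begin{cases}\operatorname{vol}_p\Lambda_0/\operatorname{vol}\Lambda & \text{if } j=d-p,\\ 0&\text{otherwise.}\end{cases} \tag{4}$$
Indeed, by [EH, Lemma 2.3], the number of cosets of $\Lambda_0$ that meet $B_R$ is asymptotic to $(\operatorname{vol}_p\Lambda_0/\operatorname{vol}\Lambda)\nu_{d-p}R^{d-p}$. This gives (4) for $j\ge d-p$. Next choose a sublattice $\Lambda_1$ of rank $d-p$ with $\Lambda_0\cap\Lambda_1=0$. The module is free over the domain $\mathbb F[\Lambda_1]$, so the $\Lambda_1$-translates of any nonzero element are linearly independent. Thus $T_j=0$ for $j<d-p$.

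## 3. Proof of Theorem 1

Order the orbits of cells as $\sigma_1,\dots,\sigma_q$ so that $F$ is nondecreasing and each union $K^a$ of the first $a$ orbits is a subcomplex. For $0\le a\le b\le q$, put
$$I(a,b)=\operatorname{im}\big(H_k(K^a)\to H_k(K^b)\big),\qquad r(a,b)=\rho_j(I(a,b)).$$
Set $r(a,q+1)=0$ and $F(\sigma_{q+1})=\infty$. For $1\le a\le q$, define
$$g_a(b)=r(a,b)-r(a-1,b)\ \ge0\qquad(a\le b\le q+1),$$
$$\mu(a,b)=g_a(b-1)-g_a(b)\qquad(a<b\le q+1).$$
The barcode is
$$\beta_{k,j}(F)=\sum_{a<b}\mu(a,b)\,\mathbf 1_{F(\sigma_a),F(\sigma_b)}. \tag{5}$$

Given $s\le t$, write $K_s=K^a$ and $K_t=K^b$. Telescoping gives
$$\operatorname{rk}\beta_{k,j}(F)(s,t)=\sum_{a'\le a,\ b'>b}\mu(a',b')=r(a,b).$$
Let $Z\subset C_k(K)$ be the module of cycles of $K_s$ whose class in $H_k(K_t)$ has order at most $j$. It maps onto $T_jI(a,b)$. Apply Lemma 5(ii), with the frame of $C_k(K)$ spanned by the orbit representatives. This proves (2). Formula (2) determines the rank function, which proves uniqueness.

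**(a)** The count in (2) involves no basis and is preserved by isometries. Changing representatives, or passing to a finite-index sublattice $\Lambda'$, changes positions by a bounded amount. This does not affect the leading term.

The order of a class is also unchanged. For some constant $c$, the span of its $\Lambda$-translates within radius $R$ lies in a sum of $[\Lambda:\Lambda']$ translates of the span of its $\Lambda'$-translates within radius $R+c$. The reverse comparison is immediate.

**(b)** The image of $H_0(K_s)\to H_0(K_t)$ is $\bigoplus\mathbb F[\Lambda/\Lambda_\Gamma]$, summed over the components $\Gamma$ of $K_t/\Lambda$ that meet $K_s/\Lambda$. By (4), $\operatorname{rk}\beta_{0,j}(s,t)$ is the sum of $\operatorname{vol}_p\Lambda_\Gamma/\operatorname{vol}\Lambda$ over those $\Gamma$ for which $\Lambda_\Gamma$ has rank $p=d-j$.

In [EH, §5.1], the merge tree is split by the elder rule into beams, and each beam into epochs with constant shadow monomial. An epoch $[t_1,t_2)$ with monomial $c\,\nu_jR^j$, on a beam born at $b$, contributes $c(\mathbf 1_{b,t_2}-\mathbf 1_{b,t_1})$. The rank function of this contribution is $c$ if $b\le s$ and $t_1\le t<t_2$, and 0 otherwise. Summing over epochs gives the same rank function as ours.

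**(c)** By (3) and exactness of localization, $\operatorname{vol}\Lambda\cdot r(a,b)$ is the rank function of the finite filtered complex $C_*(K)\otimes_A\operatorname{Frac}A$ over the field $\operatorname{Frac}A$. So $\operatorname{vol}\Lambda\cdot\mu$ is its ordinary persistence pairing in degree $k$. ∎

## 4. A degree bound for filtered modules

Use the basis $U$ to identify $A$ with $\mathbb F[x_1^{\pm1},\dots,x_d^{\pm1}]$. The following estimate is the main ingredient of the stability theorem.

**Proposition 6.** Let $0=E_0\subset E_1\subset\dots\subset E_\tau=A^{n'}$ with $n'\le n$. Suppose each $E_t$ is generated by vectors all of whose exponents lie in $\{0,\dots,D\}^d$. If $p=d-j\ge1$, then
$$\sum_t\rho_j(E_t/E_{t-1})\le\Theta:=(d\gamma)^j(3dDn)^{\kappa(p)}.$$

We first prove a graded version. Let $S_i=\mathbb F[x_0,\dots,x_i]$, with its standard grading. For a graded $S_i$-module $Q$, put
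$$w_j(Q)=\sup_W\ \lim_{\ell\to\infty}\frac{j!\,\dim W_\ell}{\ell^j},$$
where $W$ ranges over graded submodules with $\dim W_\ell=O(\ell^j)$. Three facts follow directly from the definition:

- $w_j(Q)\le w_j(Q')+w_j(Q/Q')$ for a graded submodule $Q'$.
- $w_j$ does not decrease under extension of $\mathbb F$, or when $Q$ is regarded as a finite module over $S_{i-1}$.
- $w_i$ is the rank, and $w_j$ vanishes on free modules if $j<i$.

An *$(n,\delta)$-chain over $S_i$* is a finite filtration, by graded submodules, of a nonnegatively graded free module of rank at most $n$, whose factors are generated in degrees at most $\delta$. Its *weight* is the sum of $w_j$ over the factors. Refining the filtration does not decrease the weight.

**Lemma 7.** Let $n,\delta\ge1$ and $p=i-j\ge1$. Every $(n,\delta)$-chain over $S_i$ has weight at most $(3n\delta)^{\kappa(p)}$.

*Proof.* We may assume $\mathbb F$ is infinite. Put $N=n\delta$.

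**Step 1: removing a variable.** Let $E$ be a nonnegatively graded free $S_i$-module of rank at most $n$. Suppose it has a filtration $(E_t)$ in which every factor is either torsion, or free with a basis in degrees at most $\delta$. We claim that, in general coordinates, the torsion factors are the factors of a filtration of a nonnegatively graded free $S_{i-1}$-module of rank at most $N$.

Let $E'\subset E$ be generated by homogeneous lifts of the bases of the free factors. A nontrivial combination of the lifts is nonzero in the last factor that it involves. So $E'$ is free of the same rank as $E$, and $E'\cap E_t$ is generated by the lifts from the first $t$ factors. It follows that the images of the $E_t$ filter $E/E'$, with exactly the torsion factors remaining.

The determinant $\Delta$ of $E'\hookrightarrow E$ is a nonzero form of degree at most $N$, and it annihilates $E/E'$. If $\Delta$ is constant, then $E/E'=0$ and the claim is trivial. Otherwise, in general coordinates $\Delta$ is monic in $x_i$ up to a scalar, so $E/E'$ is finite over $S_{i-1}$. It has projective dimension one over $S_i$, and hence depth $i$. By the Auslander–Buchsbaum formula it is free over $S_{i-1}$.

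If the bases of $E$ and $E'$ have degrees $a_l$ and $b_l$, then $E/E'$ has Hilbert series $\sum_l(z^{a_l}-z^{b_l})/(1-z)^{i+1}$. Its rank over $S_{i-1}$ is therefore $\sum_l(b_l-a_l)=\deg\Delta\le N$. This proves the claim.

**Step 2: a first bound.** Refine the given chain so that its factors are cyclic and still generated in degrees at most $\delta$. Each factor is then free or torsion, so Step 1 applies. Since $\Delta$ annihilates the torsion factors, they are generated over $S_{i-1}$ in degrees at most $\delta+N\le2N$.

We obtain an $(N,2N)$-chain over $S_{i-1}$ of at least the same weight. A chain over $S_j$ has weight equal to its rank. Induction on $p$ gives
$$\text{weight}\le\tfrac12(2n\delta)^{2^{p-1}}. \tag{6}$$
This proves the lemma for $p=1,2$.

**Step 3: the case $p\ge3$.** Write $S=S_i$. In the cyclic refinement, let $E_t=E_{t-1}+Sv_t$ with $\deg v_t\le\delta$. Up to a shift, a nonzero torsion factor is $S/\mathfrak c$, where $\mathfrak c=(E_{t-1}:v_t)\ne0$. Write $\mathfrak c=f\mathfrak c'$, where $f$ is the greatest common divisor of the elements of $\mathfrak c$.

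*We claim that $\deg f\le N$ and that $\mathfrak c'$ contains two coprime forms of degree $N$.*

Fix an irreducible form $\pi$. Over the discrete valuation ring $S_{(\pi)}$, the localization of $E_{t-1}$ is free, with a basis chosen among $v_1,\dots,v_{t-1}$. Express $v_t$ in this basis over $\operatorname{Frac}S$. By Cramer's rule, the least common denominator $f_\pi$ of the coefficients divides a nonzero homogeneous minor of degree at most $N$.

Now $f_\pi$ lies in $\mathfrak c$ and generates $\mathfrak cS_{(\pi)}$. Hence $\deg f\le N$, and $f_\pi/f\in\mathfrak c'$ is not divisible by $\pi$. Multiplying by a power of a linear form not divisible by $\pi$ shows that $\mathfrak c'_N\not\subset(\pi)$. This holds for every $\pi$. Choose $0\ne g\in\mathfrak c'_N$. Since $\mathbb F$ is infinite, some $h\in\mathfrak c'_N$ is divisible by none of the finitely many prime factors of $g$. This proves the claim.

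Split each torsion factor into $S/(f)$ and $(f)/\mathfrak c\cong S/\mathfrak c'$. Their generators have degrees at most $\delta$ and $2N$, respectively. Choose the subrings $S_{i-1}\subset S_i$, and then $S_{i-2}\subset S_{i-1}$, to be generated by general linear forms. Then:

- Each factor $S/(f)$ is free over $S_{i-1}$, with a basis in degrees at most $2N$.
- Each complete intersection $S/(g,h)$ is free over $S_{i-2}$, with a basis in degrees at most $2N-2$. So each factor $S/\mathfrak c'$ is torsion over $S_{i-1}$ and is generated over $S_{i-2}$ in degrees at most $4N$.

Apply Step 1 twice, first with parameters $(n,\delta)$ and then with $(N,2N)$. The discarded factors contribute no weight, because $j<i-1$. The result is a $(2N^2,4N)$-chain over $S_{i-2}$ of at least the original weight. By (6), this weight is at most
$$\tfrac12(16N^3)^{2^{p-3}}\le(3N)^{\kappa(p)}.\qquad∎$$

*Proof of Proposition 6.* Homogenize the given generators using $x_0$. They have degree at most $dD$. For $t<\tau$, let $\tilde E_t$ be generated by the homogenized generators of $E_1,\dots,E_t$, and put $\tilde E_\tau=S_d^{n'}$. This is an $(n,dD)$-chain.

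Let $y=x_0x_1\cdots x_d$ and $Q=\tilde E_t/\tilde E_{t-1}$. By exactness of localization, $M=E_t/E_{t-1}$ is the degree-zero part of $Q[1/y]$. By Lemma 7, it suffices to prove that $\rho_j(M)\le(d\gamma)^jw_j(Q)$.

Write a basis of a frame $V$ of $T_jM$ as fractions $z_l/y^a$, with $z_l\in Q$ homogeneous of a common degree $b$. Some power $y^c$ kills all $y$-power torsion in $Q$, so $y^cQ$ has no such torsion. After multiplying numerators and denominators by $y^c$, we may assume that $W=\sum_lS_dz_l$ embeds in $Q[1/y]$. Division by $y^ax_0^\ell$ then gives
$$W_{b+\ell}\cong A[\ell\Sigma]V,$$
where $\Sigma$ is the convex hull of 0 and the columns of $U$. In particular, $\dim W_\ell=O(\ell^j)$.

In lattice coordinates, $B_R\subset[-\gamma R,\gamma R]^d$. So $B_R$ lies in a lattice translate of $\ell\Sigma$ for $\ell=2d\lceil\gamma R\rceil$. Therefore
$$\nu_j\rho_j(M)\le(2d\gamma)^jw_j(Q)/j!.$$
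Finally $\nu_j\ge2^j/j!$, because the unit ball contains the cross-polytope. ∎

## 5. Proof of Theorem 2

The segment from $F$ to $G$ consists of filters. Divide it into finitely many closed intervals, on each of which a single ordering as in Section 3 works throughout. Since $\|\cdot\|_1$ is additive along the segment, we may assume that $F$ and $G$ admit a common ordering.

The numbers $\mu(a,b)$ depend only on the ordering. Put $\varepsilon_a=|F(\sigma_a)-G(\sigma_a)|$ and $\varepsilon_{q+1}=0$. By (5),
$$W_1^\pm\big(\beta_{k,j}(F),\beta_{k,j}(G)\big)\le\sum_{a<b}|\mu(a,b)|\,(\varepsilon_a+\varepsilon_b).$$

Write $Y_b=\partial C_{k+1}(K^b)$. Then $I(a,b)$ is the image of the cycle module $Z_k(K^a)$ in $C_k(K)/Y_b$. So $\mu(a,b)=0$ unless $\sigma_a$ has dimension $k$ and either $\sigma_b$ has dimension $k+1$ or $b=q+1$. No orbit plays both roles. It therefore suffices to show that, for each $a\le q$ and each $b\le q$,
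$$\sum_{b'}|\mu(a,b')|\le L\qquad\text{and}\qquad\sum_{a'}|\mu(a',b)|\le L. \tag{7}$$

**The case $p=0$.** By the proof of Theorem 1(c), $\operatorname{vol}\Lambda\cdot\mu$ is an ordinary persistence pairing. Each orbit lies in at most one pair, which gives (7).

**The case $k=0$, $p\ge1$.** Put $\theta=\gamma^j(\sqrt d\,D\min(n,m))^p$. Let $\Gamma$ be a component with $\Lambda_\Gamma$ of rank $p$.

The lattice $U^{-1}\Lambda_\Gamma$ is generated by the total shifts along the fundamental cycles of a spanning tree of $\Gamma$. Each such cycle has at most $\min(n,m)$ edges. So this lattice contains independent vectors $v_1,\dots,v_p$ of length at most $\sqrt d\,D\min(n,m)$. Let $z_1,\dots,z_j$ be orthonormal and perpendicular to $\Lambda_\Gamma$. Hadamard's inequality gives
$$\frac{\operatorname{vol}_p\Lambda_\Gamma}{\operatorname{vol}\Lambda}\le\big|\det(v_1,\dots,v_p,U^{-1}z_1,\dots,U^{-1}z_j)\big|\le\theta.$$

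By the proof of Theorem 1(b), $g_a(b)$ equals this ratio of volumes if $\sigma_a$ is the first vertex of its component $\Gamma$ in $K^b/\Lambda$ and $\Lambda_\Gamma$ has rank $p$. Otherwise $g_a(b)=0$.

As $b$ increases, $\Lambda_\Gamma$ grows. So once $g_a(b)$ is positive, it is nonincreasing from then on, and its total variation is at most $2\theta$. Also, adding one edge changes $g_a$ for at most two indices $a$, each by at most $\theta$. This proves (7) with $L=2\theta$.

**The case $k\ge1$, $p\ge1$.** Proposition 6 applies to modules generated by boundaries of cells, because each such boundary has a translate with exponents in $\{0,\dots,D\}^d$.

Applying it to $0\subset Y_b\subset C_k(K)$ gives $r(a,b)\le\rho_j(C_k(K)/Y_b)\le\Theta$. Hence
$$\sum_{a<b}|\mu(a,b)|\le\sum_{a<b}\big(g_a(b-1)+g_a(b)\big)=r(b-1,b-1)+r(b-1,b)\le2\Theta.$$

For the other sum, fix $a$. Let $E=C_k(K)/C_k(K^{a-1})$, a free module of rank at most $n$. Let $E_b$ be the image of $Y_b$ in $E$, and set $E_{q+1}=E$. For $a\le b\le q$, put
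$$M_b=T_jI(a,b)\big/T_jI(a-1,b),$$
and set $M_{q+1}=0$. Then $g_a(b)=e_j(M_b)$ by additivity.

The natural map $I(a,b)\to E/E_b$ has kernel $I(a-1,b)$. Indeed, if a cycle is the sum of a boundary and a chain of $K^{a-1}$, then that chain is itself a cycle. Thus $M_b$ embeds in $E/E_b$.

The projection $E/E_{b-1}\to E/E_b$ maps $M_{b-1}$ into $M_b$. The kernel of this restricted map lies in $E_b/E_{b-1}$ and has order at most $j$. By Lemma 5(iii),
$$\mu(a,b)=e_j(M_{b-1})-e_j(M_b)\le\rho_j(E_b/E_{b-1}).$$
By Proposition 6, the positive terms among the $\mu(a,b)$ therefore sum to at most $\Theta$. The sum of all the terms is $g_a(a)\ge0$. Hence $\sum_b|\mu(a,b)|\le2\Theta$, which proves (7) with $L=2\Theta$. ∎

## 6. Proof of Theorem 3

**(a)** Put $a=\lfloor n/(2p)\rfloor$. Let $Y$ be the periodic graph whose quotient is a bouquet of $p$ cycles with $a$ edges each, where every edge of the $i$-th cycle shifts position by $D$ times the $i$-th basis vector. The stabilizer of a component has rank $p$ and volume $(aD)^p$. Deleting one edge orbit leaves the quotient connected and lowers this rank to $p-1$.

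Let $F_t$ have value $t>0$ on one edge orbit and value 0 elsewhere. By (4),
$$\beta_{0,j}(F_t)=(aD)^p(\mathbf 1_{0,\infty}-\mathbf 1_{0,t}).$$

For $k=0$, take $K=Y$. If $d\ge3$, this graph embeds periodically in $\mathbb R^d$ by general position, so the example lies in the setting of [EH].

For $k\ge1$, take $K=Y\times S^k$, where $S^k$ has two cells, and pull back the filter. There are at most $2pa\le n$ orbits of $k$-cells. We have a natural isomorphism
$$H_k(Y_t\times S^k)\cong H_0(Y_t)\oplus H_k(Y_t).$$
The second summand is torsion-free, so $\beta_{k,j}(F_t)$ is given by the same formula.

In both cases, the barcodes of $F_1$ and $F_2$ are at distance $(aD)^p$, while $\|F_1-F_2\|_1\le2$.

**(b)** We use two published results on Castelnuovo–Mumford regularity in $S=\mathbb Q[y_1,\dots,y_d]$.

- The ideals of Mayr–Meyer and Bayer–Stillman [MM, BS] give a constant $c>0$ with the following property. For all large $d$ and $D$, some homogeneous ideal $I$ generated in degrees at most $D$ has $\operatorname{reg}I\ge D^{2^{cd}}$.
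- Let $J$ be a homogeneous ideal generated in degrees at most $D$. If $S/J$ has finite length, then $\operatorname{reg}J\le dD$. Otherwise, for a general linear form $l$, the module $(J:l)/J$ has finite length and
$$\operatorname{reg}J\le\max\{D,\operatorname{reg}(J+(l))\}+\dim_{\mathbb Q}\big((J:l)/J\big).$$
See [CS, §2, in particular the proof of Theorem 2.4].

Add general linear forms to $I$ until the quotient has finite length. This takes at most $d$ steps. Summing the inequalities shows that, for some intermediate ideal $J$, the module $S/J$ has a graded submodule of finite dimension at least $D^{2^{cd}}/d-D$.

Substitute $y_i=x_i-1$. This submodule is supported at $x=(1,\dots,1)$, so it is unchanged when the $x_i$ are inverted. Since $e_0$ is the dimension over $\mathbb Q$,
$$\lambda:=\rho_0(A/JA)\ge D^{2^{cd}}/d-D.$$

Attach a $k$-sphere at each vertex of the cubical decomposition of $\mathbb R^d$. The resulting complex has $H_k=A$, generated by the sphere $\sigma$ at the origin. Choose generators $f_l$ of $J$ with integer coefficients and degree at most $D$. For each $l$, attach an orbit of $(k+1)$-cells with boundary $f_l\sigma$, using the corresponding sum of spheres joined to the origin by edge paths. The complex $K$ so obtained has $H_k(K)=A/JA$, and has parameters $D$ and $n\le2^d+1$.

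For $b\in\{0,1\}$, let $F_b$ be 0 on the cubes, $b$ on the spheres and 2 on the new cells. Then
$$\beta_{k,0}(F_b)=\lambda(\mathbf 1_{b,\infty}-\mathbf 1_{b,2}).$$
The infinite bars must be matched with each other, so the two barcodes are at distance at least $\lambda$. Since $\|F_0-F_1\|_1=1$, we get $L\ge\lambda$. ∎

## 7. Proof of Theorem 4

As $X$ is contractible, $H_k(K_t)\cong H_{k+1}(X,K_t)$ for $k\ge1$. In particular $H_{d-1}(K_t)$ embeds in the free module $C_d(X,K_t)$. It is therefore torsion-free, so $\beta_{d-1,j}=0$ for $j<d$.

Similarly, $H_{d-2}(K_t)$ embeds in
$$Q=\operatorname{coker}\big(C_d(X,K_t)\to C_{d-1}(X,K_t)\big).$$
The quotient embeds in the free module $C_{d-2}(X,K_t)$, so $H_{d-2}(K_t)$ and $Q$ have the same torsion submodule.

Orient the $d$-cells coherently. The map defining $Q$ is then the coboundary map of the dual graph. So $Q$ has one generator for each edge orbit and one relation for each vertex orbit, and it splits over the components $\Gamma$ of the quotient graph.

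Lift a spanning tree of $\Gamma$. The fundamental cycles of the remaining edges have translation vectors $u_1,\dots,u_h$, which generate $\Lambda_\Gamma$. Replace the relation at the root by the sum of the relations at all vertices of the lifted tree. Use the other relations to eliminate the tree edges. After rescaling generators by units, the summand for $\Gamma$ becomes
$$A^h\big/A\,(x^{u_1}-1,\dots,x^{u_h}-1).$$

If $\Lambda_\Gamma=0$, this module is free. Otherwise its torsion submodule is isomorphic to $A/(f)$, where $f=\gcd_l(x^{u_l}-1)$. There are two cases.

- If $\Lambda_\Gamma=\mathbb Zu_\Gamma$, then $f=x^{u_\Gamma}-1$.
- If $\Lambda_\Gamma$ has rank at least two, then the Newton polytope of $f$ is a Minkowski summand of two nonparallel segments. It is therefore a point, and $f$ is a unit.

Thus the torsion submodule of $H_{d-2}(K_t)$ is
$$\bigoplus_{\text{tunnels }\Gamma}\mathbb F[\Lambda/\mathbb Zu_\Gamma].$$
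For $j<d$, the module $T_jH_{d-2}(K_t)$ lies in this submodule. The remaining assertions follow from (4) and the monotonicity of $\rho_j$. ∎
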